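\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{As}[Th]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fC}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Sharp Bounds for the Probability near the Cut Locus\\ of a Fr\'echet $p$-Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lytchak and Huckemann proved that a random variable on a complete Riemannian manifold almost surely avoids the cut locus of each of its Fr\'echet $p$-means if $p\geq 2$, and left the case $p<2$ open. We show that the exact range is $p>4/3$, and that the endpoint is included if the mean is not an atom. We also find the optimal quantitative statement: on compact sets, the $\eps$-neighborhood of the cut locus has probability $o(\eps^{2/3})$ for $p\geq2$ and $O(\eps^{p-4/3})$ for $4/3\leq p<2$, without any regularity assumption on the distribution. These results rest on a characterization of all compactly supported measures that occur, up to a factor, as part of a distribution with a prescribed $p$-mean.
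\end{abstract}

\noindent{\it Key words and phrases:} Barycenters, medians, conjugate points, midpoints, Riemannian logarithm

\medskip
\noindent{\it AMS Subject Classification:} Primary 60D05; Secondary 53C20, 53C22

\section{Introduction, Earlier Work and Main Results}

Data on a Riemannian manifold are commonly analyzed in the tangent space at a Fr\'echet mean $\mu$. They are sent there by the logarithm $\log_\mu=\exp_\mu^{-1}$, which is defined off the cut locus of $\mu$ and is unstable close to it. One therefore wants to know how much probability can lie on the cut locus, and how much can lie near it.

The first question was treated by \citet{HH} on the circle, by \citet{LB} for points with several shortest geodesics to $\mu$, and by \citet{KP} for finitely many data points. \citet{LH} proved in general that the cut locus of a Fr\'echet mean has probability zero. Their theorem extends to $p$-means with $p\geq 2$. For $1<p<2$ they exclude the points with several shortest geodesics, a fact used in \citet{HL}. They leave the full statement open for $1<p<2$, and for $p=1$ when $\mu$ is not an atom.

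The second question arises in central limit theory. Decay of the probability near cut loci appears as a hypothesis in \citet{BL} and \citet{Nak}. If the distribution has a continuous density near the cut locus, as in \citet{HLW}, linear decay follows from the volume estimates of \citet{BBD} for Grassmannians and of \citet{QYY} for all compact manifolds. We are not aware of an earlier rate that holds for arbitrary distributions on general manifolds.

We answer both questions for every $p\geq1$.

\begin{As}\label{as}
$M$ is a connected, complete, smooth Riemannian manifold of dimension $n\geq1$ with distance $d$. We fix $p\in[1,\infty)$ and put
$$\beta:=\min\{p,2\}\,.$$
All random variables $X$ on $M$ satisfy $\E[d(q_0,X)^{p-1}]<\infty$ for some $q_0\in M$. For $p=1$ this is no restriction.
\end{As}

\begin{Def}
We write $\fC_q$ for the cut locus of $q\in M$, and $\fC_q^+\subseteq\fC_q$ for the set of points with more than one shortest geodesic to $q$. For $\mu\in M$ and $\eps>0$ let
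$$\fC_\mu^\eps:=\{x\in M:\ d(x,\fC_q)\leq\eps\text{ for some $q$ with }d(\mu,q)\leq\eps\}\,.$$
\end{Def}

This closed set contains both the $\eps$-neighborhood of $\fC_\mu$ and the region swept out by the cut loci of the points within distance $\eps$ of $\mu$.

\begin{Def}
A (local) $p$-mean of $X$ is a (local) minimizer of
$$F(q):=\E\big[d(q,X)^p-d(q_0,X)^p\big]\,,\qquad q\in M\,.$$
\end{Def}

Our main result is the following.

\begin{Th}\label{th:main}
Let $\mu$ be a local $p$-mean of $X$ and let $K\subseteq M$ be a compact set containing $\mu$. Then, as $\eps\to0$,
$$\Prb\{X\in K\cap\fC_\mu^\eps\}=\begin{cases}
o(\eps^{2/3})&\text{if }p\geq2\,,\\
O(\eps^{p-4/3})&\text{if }4/3\leq p<2\,,\\
o(\eps^{p-4/3})&\text{if }4/3\leq p<2\text{ and }\Prb\{X=\mu\}=0\,.
\end{cases}$$
In particular, $\Prb\{X\in\fC_\mu\}=0$ if $p>4/3$, or if $p=4/3$ and $\Prb\{X=\mu\}=0$.

If $p\geq 4/3$ and $\mu$ is a $p$-mean, then for all $\eps>0$, with $C$ depending only on $M$, $K$ and $p$,
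\begin{equation}\label{eq:uniform}
\Prb\{X\in K\cap\fC_\mu^\eps\}\leq C\big(1+\E[d(\mu,X)^{p-1}]\big)\,\eps^{\beta-4/3}\,.
\end{equation}
\end{Th}

For compact $M$ one takes $K=M$. In general there is no rate without the restriction to $K$, see Section \ref{sec:disc}. Neither the range of $p$ nor any of the rates can be improved.

\begin{Th}\label{th:sharp}
Every connected smooth manifold of dimension $n\geq2$ has a complete Riemannian metric and a point $\mu$ with the following property. In each of the cases below there is a compactly supported $X$, with unique $p$-mean $\mu$, as described.
\begin{enumerate}
\item[(i)] For $1\leq p\leq4/3$: $\Prb\{X\in\fC_\mu\}>0$, and moreover $\Prb\{X=\mu\}=0$ if $p<4/3$.
\item[(ii)] For $4/3<p<2$: $\Prb\{d(X,\fC_\mu)\leq\eps\}\geq c\,\eps^{p-4/3}$ for some $c>0$ and all $\eps\in(0,1]$.
\item[(iii)] For $p\geq4/3$ and any given positive function $g$ with $g(\eps)\to0$ as $\eps\to0$: $\Prb\{X=\mu\}=0$ and
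$$\limsup_{\eps\to0}\frac{\Prb\{d(X,\fC_\mu)\leq\eps\}}{g(\eps)\,\eps^{\beta-4/3}}=\infty\,.$$
\end{enumerate}
On $\RR^n$ the metric can be chosen real analytic and of nonnegative sectional curvature.
\end{Th}

Both theorems come from an exact description of the constraint that a mean puts on a distribution. For fixed $\mu\in M$ define the set-valued logarithm and its \emph{oscillation} by
$$L(x):=\{u\in T_\mu M:\ \exp_\mu u=x,\ \|u\|=d(\mu,x)\}\,,\qquad
\omega(x,t):=\diam\bigcup_{d(x,y)\leq t}L(y)\,.$$

\begin{Th}\label{th:char}
Let $\mu\in M$ and let $\nu$ be a finite Borel measure on $M$ with compact support. The following are equivalent.
\begin{enumerate}
\item[(a)] Some $X$ with local $p$-mean $\mu$ satisfies $\Prb^X\geq c\nu$ for some $c>0$.
\item[(b)] Some compactly supported $X$ with unique $p$-mean $\mu$ satisfies $\Prb^X\geq c\nu$ for some $c>0$.
\item[(c)] $\int_M\omega(x,t)\,d\nu(x)=O(t^{\beta-1})$ as $t\to0$.
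\end{enumerate}
Suppose that $\nu(\{\mu\})=0$. Then the equivalence persists when $\Prb\{X=\mu\}=0$ is required in (a) and (b), provided that for $p<2$ we replace $O$ by $o$ in (c).
\end{Th}

For $p=2$ this says that the logarithm at a mean is Lipschitz on average, and that, up to a constant factor, there is no other constraint.

The proofs compare two perturbations of the pair $(\mu,x)$. Moving $x$ reveals the oscillation of $L$. Moving $\mu$ reveals how concave $d(\cdot,x)^p$ is at $\mu$. Both effects are governed by the approximate midpoints of $\mu$ and $x$, so they are comparable: at scale $t$, the point $x$ lowers the spherical average of $F$ by about $t\,\omega(x,t)$ per unit mass. All points together can raise this average by only $O(t^\beta)$. Near the cut locus $\omega(x,t)$ is at least of order $t^{1/3}$, because a nonnegative smooth function with a degenerate zero vanishes to fourth order in some direction. The threshold comes from comparing $t^{4/3}$ with $t^\beta$.

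Playing concavity at cut points against minimality of $F$ is the strategy of \citet{LB} and \citet{LH}. The latter use the theorem of \citet{Gen} that a distance function has Laplacian $-\infty$ at cut points. An earlier qualitative result of this type is in \citet{CMS}. We need quantitative estimates instead, and obtain them from the \emph{hinged energy}. This function, and the relation between its degeneracy and conjugate points, are familiar from heat kernel asymptotics, see \citet{Mol}, \citet{NS} and \citet{BBN}.

Sections \ref{sec:mid}--\ref{sec:pow} contain the geometric estimates. Theorems \ref{th:main} and \ref{th:char} are proved in Section \ref{sec:means}, and Theorem \ref{th:sharp} in Section \ref{sec:ex}. Section \ref{sec:disc} treats sample means, special manifolds, and the need for compactness and completeness.

\section{Approximate Midpoints}\label{sec:mid}

In Sections \ref{sec:mid}--\ref{sec:pow} we fix a compact set $K\subseteq M$. The positive constants $c,C$, which may change from line to line, the constants in $O(\cdot)$, and the meaning of ``small'' depend only on $M$, $K$ and $p$. The open ball of radius $r$ around $q$ is $B_r(q)$.

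We use the following standard facts \citep[Chapter III]{Sak}. The set $\mathcal O:=\{(y,z):z\notin\fC_y\}$ is open and symmetric, and $d^2$ and $(y,z)\mapsto\log_yz$ are smooth on it. Interior points of a shortest geodesic are not cut points of its endpoints. A point of $\fC_q\setminus\fC_q^+$ is conjugate to $q$ along the shortest geodesic.

For $q,x\in M$ the normalized hinged energy is
$$h_{q,x}(z):=2d(q,z)^2+2d(z,x)^2-d(q,x)^2\,.$$
It is nonnegative, and its zeros are the midpoints of the shortest geodesics from $q$ to $x$. We call them the midpoints of $q$ and $x$.

\begin{Lem}\label{lem:unif}
There are $\eta\in(0,1)$ and $A\geq1$ such that the following holds for all $q,x\in K$, $y\in\{q,x\}$ and $z,z'\in Z_{q,x}:=\{h_{q,x}\leq\eta\}$. The set $B_\eta(y)\times B_\eta(z)$ lies in $\mathcal O$, the covariant derivatives of $d^2$ up to order four are bounded by $A$ on it, and
\begin{equation}\label{eq:bilip}
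A^{-1}d(z,z')\leq\|\log_yz-\log_yz'\|\leq A\,d(z,z')\,.
\end{equation}
\end{Lem}

\begin{proof}
The sets $\{(q,x,z)\in K\times K\times M:h_{q,x}(z)\leq\eta\}$ are compact. As $\eta\to0$ they decrease to the set of triples in which $z$ is a midpoint, and for these triples $(q,z),(x,z)\in\mathcal O$. Hence, for small $\eta$, all the sets $B_\eta(y)\times B_\eta(z)$ lie in one compact subset of $\mathcal O$. This bounds the derivatives of $d^2$ and of $\log$.

The upper bound in \eqref{eq:bilip} follows if $d(z,z')<\eta$. Otherwise it holds because the logarithms are bounded. The lower bound holds because $\exp_y$ is Lipschitz on bounded sets, uniformly in $y\in K$.
\end{proof}

\begin{Lem}\label{lem:pert}
Let $q,x\in K$, $q'=\exp_qv$ and $x'=\exp_x\xi$, where $\|v\|,\|\xi\|\leq t$ and $t$ is small. Put $h=h_{q,x}$ and $h'=h_{q',x'}$. Then $\{h'\leq\eta/2\}\subseteq Z_{q,x}$. For $z\in Z_{q,x}$ and every midpoint $m$ of $q$ and $x$,
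\begin{align}
h'(z)+d(q',x')^2&=h(z)+d(q,x)^2-4\langle v,\log_qz\rangle-4\langle\xi,\log_xz\rangle+O(t^2)\,,\label{eq:pert}\\
h(z)&\leq h'(z)+Ct\,\big(d(z,m)+t\big)\,.\label{eq:transfer}
\end{align}
\end{Lem}

\begin{proof}
The set $\{h'\leq\eta/2\}$ lies in a fixed bounded set, on which $|h-h'|\leq Ct$. This gives the inclusion. Formula \eqref{eq:pert} is the Taylor expansion of $d(\cdot,z)^2$ at $q$ and at $x$, which is uniform by Lemma \ref{lem:unif}. To get \eqref{eq:transfer}, subtract \eqref{eq:pert} for $m$ from \eqref{eq:pert} for $z$, and use $h(m)=0\leq h'(m)$ and \eqref{eq:bilip}.
\end{proof}

Let $m$ be a midpoint of $q,x\in K$ and let $e\in T_mM$ be a unit vector. By Lemma \ref{lem:unif}, the function $f_e(s):=h_{q,x}(\exp_m(se))$ is smooth on $(-\eta,\eta)$ and satisfies
\begin{equation}\label{eq:f}
f_e\geq0\,,\qquad f_e(0)=f_e'(0)=0\,,\qquad|f_e^{(4)}|\leq C\,.
\end{equation}

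\begin{Lem}\label{lem:quartic}
Let $q,x\in K$ with $x\in\fC_q$, and let $m$ be a midpoint of $q$ and $x$. For every small $s>0$ there is $z\in M$ with $d(z,m)\geq s$ and $h_{q,x}(z)\leq Cs^4$.
\end{Lem}

\begin{proof}
We may assume that $s$ is less than $\eta$ and less than the injectivity radius at $m$.

Suppose that there is a second midpoint $m'$, and put $\theta=d(m,m')$. If $\theta\geq s$, take $z=m'$. If $\theta<s$, write $m'=\exp_m(\theta e)$. Then $f_e$ and $f_e'$ vanish at $0$ and at $\theta$. The remainder formula for Hermite interpolation and \eqref{eq:f} give $f_e(s)\leq Cs^2(s-\theta)^2\leq Cs^4$. Take $z=\exp_m(se)$.

If $m$ is the only midpoint, there is only one shortest geodesic $\gamma:[0,1]\to M$ from $q$ to $x$. It carries a Jacobi field $J\neq0$ vanishing at both ends. Since $m\notin\fC_q$, we may normalize $J$ so that $e=J(1/2)$ is a unit vector. Now $f_e(s)+d(q,x)^2$ is the energy $\int_0^1\|\dot\gamma_s\|^2$ of the broken geodesic $\gamma_s$ from $q$ to $x$ that passes through $\exp_m(se)$ at time $1/2$. Its variation field is $J$, so $f_e''(0)=0$ by the second variation formula. As $f_e\geq0$, also $f_e'''(0)=0$. Thus $f_e(s)\leq Cs^4$, and we take $z=\exp_m(se)$.
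\end{proof}

\section{Oscillation of the Logarithm}\label{sec:osc}

Let $\mu\in K$. The set-valued map $L$ is locally bounded and has a closed graph. Hence $\omega(\cdot,t)$ is upper semicontinuous, and there is a Borel selection $u(x)\in L(x)$, for instance the lexicographic minimum in some basis. We fix one. For every $y\in M$, the map $z\mapsto2\log_\mu z$ is a bijection from the midpoints of $\mu$ and $y$ onto $L(y)$. Given $x\in K$, we abbreviate
$$h:=h_{\mu,x}\,,\qquad Z:=Z_{\mu,x}\,,\qquad m:=\exp_\mu(u(x)/2)\,.$$

The next lemma expresses $\omega$ in terms of $h$.

\begin{Lem}\label{lem:osc}
For $x\in K$ and small $t>0$ the following hold.
\begin{enumerate}
\item[(a)] $\omega(x,t)\geq ct$.
\item[(b)] There is $z\in Z$ with $\frac14\omega(x,t)\leq\|\log_\mu z-\log_\mu m\|\leq\frac12\omega(x,t)$ and $h(z)\leq Ct\,\omega(x,t)$.
\item[(c)] If $z\in Z$ and $h(z)\leq t\,d(z,m)$, then $d(z,m)\leq C\omega(x,At)$.
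\end{enumerate}
\end{Lem}

\begin{proof}
(a) There is a point at distance $t$ from $x$, and $\exp_\mu$ is Lipschitz on bounded sets.

(b) Choose $y$ with $d(x,y)\leq t$ and $w\in L(y)$ with $\|w-u(x)\|\geq\omega(x,t)/2$. Put $z=\exp_\mu(w/2)$, so that $h_{\mu,y}(z)=0$. By Lemma \ref{lem:pert}, $z\in Z$ and $h(z)\leq Ct(d(z,m)+t)$. Now apply \eqref{eq:bilip} and (a).

(c) We may assume $\rho:=d(z,m)>0$. Let $e\in T_xM$ be the unit vector in the direction of $\log_xz-\log_xm$. Put $y=\exp_x(Ate)$ and let $m'$ be a midpoint of $\mu$ and $y$. Then $m'\in Z$ by Lemma \ref{lem:pert}. Applying \eqref{eq:pert} to $z$ and to $m'$, and then \eqref{eq:bilip}, we obtain
\begin{align*}
0\leq h_{\mu,y}(z)-h_{\mu,y}(m')&=h(z)-h(m')-4At\,\langle e,\log_xz-\log_xm'\rangle+O(t^2)\\
&\leq t\rho-4At\,\big(A^{-1}\rho-A\,d(m,m')\big)+Ct^2\,.
\end{align*}
Hence $3\rho\leq4A^2d(m,m')+Ct$. Since $2\log_\mu m\in L(x)$ and $2\log_\mu m'\in L(y)$, we have $d(m,m')\leq A\,\omega(x,At)$. Together with (a) this proves (c).
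\end{proof}

Define the Borel function
$$\ell(x):=\liminf_{k\to\infty}k\,\omega(x,1/k)\in(0,\infty]\,.$$
Off the cut locus, $\ell(x)$ is twice the norm of the differential of $\log_\mu$ at $x$. The first inequality below produces the exponents in Theorem \ref{th:main}. The second improves $O$ to $o$ when $p\geq2$.

\begin{Prop}\label{prop:cut}
There is $\Lambda\geq1$ such that, for small $\eps>0$ and all $x\in K\cap\fC_\mu^\eps$,
$$\omega(x,\Lambda\eps)\geq c\,\eps^{1/3}\qquad\text{and}\qquad\omega(x,\Lambda\eps)^2\,\ell(x)\geq c\,.$$
\end{Prop}

\begin{proof}
Choose $q$ and $y\in\fC_q$ with $d(\mu,q)\leq\eps$ and $d(x,y)\leq\eps$. Apply Lemma \ref{lem:quartic} to $q$ and $y$, with $K$ replaced by its closed $1$-neighborhood and $s=\eps^{1/3}$. We find two points, at least $\eps^{1/3}$ apart, at which $h_{q,y}\leq C\eps^{4/3}$. One of them, say $z$, satisfies $d(z,m)\geq\eps^{1/3}/2$. By Lemma \ref{lem:pert}, $z\in Z$ and
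$$h(z)\leq C\eps^{4/3}+C\eps\big(d(z,m)+\eps\big)\leq C\eps\,d(z,m)\,.$$
Lemma \ref{lem:osc}(c) now yields $\Lambda$ and the first inequality.

Put $W=\omega(x,\Lambda\eps)$, so that $\eps\leq CW^3$. By Lemma \ref{lem:osc}(b) and \eqref{eq:bilip}, there is a point $\exp_m(\rho e)$, with $\|e\|=1$ and $cW\leq\rho\leq CW$, such that
$$f_e(\rho)\leq C\eps W\leq C\rho^4\,.$$
If $\rho\geq\eta/2$, the second inequality holds because $\ell(x)\geq c$ by Lemma \ref{lem:osc}(a). Otherwise, \eqref{eq:f} gives $f_e(s)=as^2+bs^3+O(s^4)$ on $[0,2\rho]$, and therefore
$$4a\rho^2=8f_e(\rho)-f_e(2\rho)+O(\rho^4)\leq C\rho^4\,.$$
Thus there is a uniform constant $C_1$ with $f_e(s)\leq C_1\rho^2s^2$ for all $s>0$ close enough to $0$. Lemma \ref{lem:osc}(c), applied to $\exp_m(se)$ with $t=C_1\rho^2s$, shows that $s\leq C\omega(x,AC_1\rho^2s)$. Choose $s$ with $AC_1\rho^2s=1/k$ and let $k\to\infty$. This gives $1\leq C\rho^2\ell(x)\leq CW^2\ell(x)$.
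\end{proof}

\section{Powers of Distance Functions}\label{sec:pow}

For $x\in M$ write $r=r(x):=d(\mu,x)$. For $v\in T_\mu M$ consider the first order remainder
$$R_p(x,v):=d(\exp_\mu v,x)^p-r^p+p\,r^{p-2}\langle u(x),v\rangle\,,$$
where $r^{p-2}u(x)$ is read as $0$ if $x=\mu$. Let $\overline R_p(x,t)$ be the average of $R_p(x,v)$ over the sphere $\|v\|=t$. The linear term does not contribute to this average.

\begin{Prop}\label{prop:two}
There is $\lambda\geq1$ such that, for $x\in K$, small $t>0$ and $\|v\|=t$,
$$\overline R_2(x,\lambda t)\leq-c\,t\,\omega(x,t)+Ct^2\qquad\text{and}\qquad R_2(x,v)\geq-Ct\,\omega(x,\lambda t)\,.$$
\end{Prop}

\begin{proof}
For small $w\in T_\mu M$, $q=\exp_\mu w$ and $z\in Z$, formula \eqref{eq:pert} reads
\begin{equation}\label{eq:R2}
R_2(x,w)=h(z)-h_{q,x}(z)-4\langle w,\log_\mu z-\log_\mu m\rangle+O(\|w\|^2)\,.
\end{equation}
Taking $z=m$ shows that $R_2(x,w)\leq C\|w\|^2$.

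Next take $z$ from Lemma \ref{lem:osc}(b), with $h(z)\leq C_2t\,\omega(x,t)$, and fix any $\lambda\geq2C_2+2$. If $\|w\|=\lambda t$ and $w$ makes an angle of at most $\pi/3$ with $\log_\mu z-\log_\mu m$, then \eqref{eq:R2} gives
$$R_2(x,w)\leq(C_2-\lambda/2)\,t\,\omega(x,t)+C\|w\|^2\leq-t\,\omega(x,t)+C\|w\|^2\,.$$
These $w$ fill a positive fraction of the sphere that depends only on $n$. Averaging proves the first inequality.

For the second, let $w=v$ and let $z$ be a midpoint of $q$ and $x$. Put $\rho=d(z,m)$. By Lemma \ref{lem:pert}, $z\in Z$ and $h(z)\leq Ct(\rho+t)$. It follows that $\rho+t\leq C\omega(x,\lambda t)$ if $\lambda$ is large enough: use Lemma \ref{lem:osc}(a) if $\rho\leq t$, and Lemma \ref{lem:osc}(c) if $\rho>t$. Since $h(z)\geq0=h_{q,x}(z)$, formulas \eqref{eq:R2} and \eqref{eq:bilip} yield $R_2(x,v)\geq-Ct(\rho+t)$.
\end{proof}

To pass to other exponents, we separate the points close to $\mu$ from the others. Fix $r_0\in(0,1)$ such that $3r_0$ is less than the injectivity radius at all points within distance $1$ of $K$.

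\begin{Lem}\label{lem:p}
Let $t>0$ be small and $\|v\|=t$.
\begin{enumerate}
\item[(a)] For all $x\in M$ we have $R_p(x,v)\leq Ct^2(r+t)^{p-2}(1+r)$.
\item[(b)] If $r\leq r_0$, then $|R_p(x,v)|\leq Ct^2(r+t)^{p-2}$ and $\omega(x,t)\leq Ct$.
\item[(c)] If $r>r_0$ and $x\in K$, then $R_p(x,v)=\frac p2r^{p-2}R_2(x,v)+O(t^2)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The bound on $\omega$ holds because $\log_\mu$ is uniformly Lipschitz on $B_{2r_0}(\mu)$.

Assume $2t<r_0$ and put $s=d(\exp_\mu v,x)$, so that $|s-r|\leq t$. If $r\leq2t$, all three terms of $R_p$ are $O(t^p)$, which gives (a) and (b). Let $r>2t$. Expanding $\sigma\mapsto\sigma^{p/2}$ at $\sigma=r^2$ and using $|s^2-r^2|\leq3rt$, we get
\begin{equation}\label{eq:chain}
R_p(x,v)=\tfrac p2\,r^{p-2}R_2(x,v)+O(r^{p-2}t^2)\,.
\end{equation}
This proves (c). If $r\leq r_0$, then $R_2(x,v)=O(t^2)$ by smoothness, and (a) and (b) follow.

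Finally, let $r>r_0$ and $y=\exp_\mu(r_0u(x)/r)$. The function $d(\cdot,y)$ is smooth near $\mu$, with uniform bounds. Hence
$$s\leq d(\exp_\mu v,y)+r-r_0\leq r-\langle u(x),v\rangle/r+Ct^2\,.$$
From $s^2-r^2=2r(s-r)+(s-r)^2$ we obtain $R_2(x,v)\leq C(1+r)t^2$. With \eqref{eq:chain} this completes the proof of (a).
\end{proof}

\section{Fr\'echet $p$-Means}\label{sec:means}

We write $\E[Y;E]$ for the integral of $Y$ over an event $E$.

\begin{Prop}\label{prop:mean}
Let $\mu\in K$ be a local $p$-mean of $X$. There is $t_0>0$ such that
$$\E[\omega(X,t);X\in K]\leq C\big(1+\E[d(\mu,X)^{p-1}]\big)\,t^{\beta-1}\qquad\text{for }0<t\leq t_0\,.$$
Here $C$ depends only on $M$, $K$ and $p$, and so does $t_0$ if $\mu$ is a $p$-mean. If $p<2$ and $\Prb\{X=\mu\}=0$, the left-hand side is $o(t^{p-1})$.
\end{Prop}

\begin{proof}
Write $r=d(\mu,X)$ and $H(t):=t^2\,\E[(r+t)^{p-2}(1+r)]$. Choose $t_0\leq1$ so small that the preceding estimates apply at the scales $t$ and $\lambda t$, and that $\mu$ minimizes $F$ on the closed ball of radius $\lambda t_0$.

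By Fubini's theorem, $\E[\overline R_p(X,\lambda t)]$ is the average of $F(\exp_\mu v)-F(\mu)$ over $\|v\|=\lambda t$. It is therefore nonnegative. On the event $\{X\in K,\ r>r_0\}$ we use Lemma \ref{lem:p}(c) and Proposition \ref{prop:two}. On its complement we use Lemma \ref{lem:p}(a). This gives
$$0\leq-c\,t\,\E[\omega(X,t);X\in K,\ r>r_0]+CH(t)\,.$$
Adding the points with $r\leq r_0$ by Lemma \ref{lem:p}(b), we find
$$\E[\omega(X,t);X\in K]\leq C\big(t+H(t)/t\big)\,.$$
If $p\geq2$, then $H(t)\leq Ct^2(1+\E[r^{p-1}])$. If $p<2$, then
$$t^{-p}H(t)=\E\Big[\Big(\frac t{r+t}\Big)^{2-p}(1+r)\Big]\,.$$
The integrand is at most $2+2r^{p-1}$. As $t\to0$ it tends to the indicator of $\{X=\mu\}$. Both assertions follow, the second by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For small $\eps$, the first inequality of Proposition \ref{prop:cut} gives
$$\Prb\{X\in K\cap\fC_\mu^\eps\}\leq C\eps^{-1/3}\,\E[\omega(X,\Lambda\eps);X\in K]\,.$$
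By Proposition \ref{prop:mean} this is $O(\eps^{\beta-4/3})$, and it is $o(\eps^{p-4/3})$ if $p<2$ and $\Prb\{X=\mu\}=0$. We also obtain \eqref{eq:uniform} for small $\eps$. For the remaining $\eps$ it holds after enlarging $C$. Letting $\eps\to0$ and exhausting $M$ by compact sets proves the statement about $\Prb\{X\in\fC_\mu\}$.

Now let $p\geq2$. Proposition \ref{prop:mean} and Fatou's lemma show that
\begin{equation}\label{eq:ell}
\E[\ell(X);X\in K]<\infty\,.
\end{equation}
By the second inequality of Proposition \ref{prop:cut}, we have $1\leq C\omega(\cdot,\Lambda\eps)^{2/3}\ell^{1/3}$ on $K\cap\fC_\mu^\eps$. H\"older's inequality yields
$$\Prb\{X\in K\cap\fC_\mu^\eps\}\leq C\,\E[\omega(X,\Lambda\eps);X\in K]^{2/3}\;\E[\ell(X);X\in K\cap\fC_\mu^\eps]^{1/3}\,.$$
The first expectation is $O(\eps)$. The second tends to zero by \eqref{eq:ell}, since the probability of the event tends to zero.
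\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
In all versions, (b) implies (a), and (a) implies (c) by Proposition \ref{prop:mean}. Assume (c). We will add a compactly supported finite measure to $\nu$ so that $\mu$ becomes the unique minimizer of the integral of $d(\cdot,x)^p$. Normalizing the sum then gives (b). Constants may now depend on $\nu$, and $K$ is a compact set containing $B_1(\mu)$ and the support of $\nu$.

Step 1: Removing the linear term. Let $\xi=\int r^{p-2}u\,d\nu$. If $\xi\neq0$, add to $\nu$ an atom of mass $r_0^{1-p}\|\xi\|$ at $\exp_\mu(-r_0\xi/\|\xi\|)$. By Lemma \ref{lem:p}(b) this preserves (c), including its variant with $o$. So we may assume $\xi=0$. Put
$$G(q):=\int_M\big(d(q,x)^p-d(\mu,x)^p\big)\,d\nu(x)\,.$$
For small $t=\|v\|$, Proposition \ref{prop:two} and Lemma \ref{lem:p}(b),(c) give
$$G(\exp_\mu v)=\int_MR_p(x,v)\,d\nu(x)\geq-Ct\int_M\omega(x,\lambda t)\,d\nu(x)-Ct^2\int_M(r+t)^{p-2}\,d\nu\,.$$
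The right-hand side is $O(t^\beta)$. Since $G$ is bounded below, we conclude that
\begin{equation}\label{eq:G}
G(q)\geq-C\min\{d(\mu,q),1\}^\beta\qquad\text{for all }q\in M\,.
\end{equation}
If $p<2$ and an atom at $\mu$ is allowed, it now suffices to add a large multiple of $\delta_\mu$.

Step 2: The case $p\geq2$. Fix a unit vector $e\in T_\mu M$. For $s>0$ let $x_s^\pm=\exp_\mu(\pm se)$ and $\sigma_s=\delta_{x_s^+}+\delta_{x_s^-}$. Adding $\sigma_s$ changes $G$ by
$$G_s(q):=d(q,x_s^+)^p+d(q,x_s^-)^p-2s^p\,.$$
Choose $s_0>0$ such that for $0<s\leq s_0$ we have $d(x_s^+,x_s^-)=2s$, the point $\mu$ is the only midpoint of $x_s^+$ and $x_s^-$, and the Hessians of $d(\cdot,x_s^\pm)^2$ at $\mu$ are positive definite.

Take $s=s_0$. The proper function $h_{x_s^+,x_s^-}$ vanishes only at $\mu$ and has a positive definite Hessian there. So it is at least $c\min\{d(\mu,\cdot),1\}^2$. By convexity of $\sigma\mapsto\sigma^{p/2}$,
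$$G_s(q)\geq\tfrac p2s^{p-2}\big(d(q,x_s^+)^2+d(q,x_s^-)^2-2s^2\big)=\tfrac p4s^{p-2}h_{x_s^+,x_s^-}(q)\,.$$
In view of \eqref{eq:G}, it suffices to add a large multiple of $\sigma_{s_0}$. This creates no atom at $\mu$.

Step 3: The case $p<2$ without an atom. Here $\nu(\{\mu\})=0$ and (c) holds with $o$. By dominated convergence, the lower bound for $G(\exp_\mu v)$ in Step 1 is then $o(t^p)$. Hence the bounded nondecreasing function
$$\psi(t):=\sup_{0<d(\mu,q)\leq t}\frac{\max\{-G(q),0\}}{d(\mu,q)^p}$$
tends to $0$ as $t\to0$.

For $s\leq s_0$, the triangle inequality and convexity of $\sigma\mapsto\sigma^p$ give $G_s\geq0$ on $M$. If $d(\mu,q)\geq3s$, then $G_s(q)\geq c_p\,d(\mu,q)^p$, where $c_p=2(2^p-1)/3^p$. Put $s_k=2^{-k}s_0$. Choose a strictly decreasing null sequence $(b_k)_{k\geq0}$ with $c_pb_0>\sup\psi$ and $c_pb_k>\psi(3s_{k-1})$ for $k\geq1$. Add the finite measure $\sum_{j\geq0}(b_j-b_{j+1})\sigma_{s_j}$, which has no atom at $\mu$. Given $q\neq\mu$, let $k$ be the least index with $3s_k\leq d(\mu,q)$. Then
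$$\sum_{j\geq0}(b_j-b_{j+1})G_{s_j}(q)\geq c_pb_k\,d(\mu,q)^p>-G(q)\,.$$
Thus $\mu$ is the unique minimizer.
\end{proof}

\section{An Explicit Conjugate Cut Point}\label{sec:ex}

By Theorem \ref{th:char}, sharpness reduces to estimating $\omega$ in one example. We use the deformation of the plane along its rotations, in the sense of \citet{Che}.

The screw motions $(z,a)\mapsto(e^{is}z,a+s)$ act freely, properly and isometrically on Euclidean $\CC\times\RR$. Identify the quotient $M_0$ with $\CC$ through $(z,a)\mapsto e^{-ia}z$. The quotient metric is complete and real analytic, and it has nonnegative curvature by O'Neill's formula. In polar coordinates it is
$$d\varrho^2+\frac{\varrho^2}{1+\varrho^2}\,d\theta^2\,.$$
Put $\mu=1$ and $x_\theta=-e^{i\theta}$.

\begin{Lem}\label{lem:ex}
In $M_0$ we have $x_0\in\fC_\mu$. For $0\leq\theta\leq1$ and small $t>0$,
$$d(\mu,x_\theta)\leq2\,,\qquad d(x_\theta,\fC_\mu)\leq\theta\,,\qquad\omega(x_\theta,t)\leq C\,t\,(\theta+t)^{-2/3}\,.$$
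\end{Lem}

\begin{proof}
Shortest geodesics from $\mu$ to $x$ correspond, by horizontal lifting, to shortest segments from $(1,0)$ to the fiber $\{(e^{is}x,s):s\in\RR\}$. The choice $s=0$ shows that $d(\mu,x_\theta)\leq2$.

Let $x=-\varrho e^{i\theta}$ and substitute $\tau=s+\theta$. Identifying $T_\mu M_0$ with the horizontal plane at $(1,0)$, we see that $L(x)$ consists of the vectors
\begin{equation}\label{eq:L}
(-\varrho e^{i\tau}-1,\ \tau-\theta)\,,\qquad\text{where $\tau$ minimizes }\ 1+\varrho^2+2\varrho\cos\tau+(\tau-\theta)^2\,.
\end{equation}
For $\theta=0$ and $\varrho>1$, this function of $\tau$ is even and has a strict local maximum at $0$. So it has at least two minimizers, and $-\varrho\in\fC_\mu^+$. Since $\fC_\mu$ is closed, $x_0\in\fC_\mu$. In particular $d(x_\theta,\fC_\mu)\leq d(x_\theta,x_0)\leq\theta$.

Every minimizer in \eqref{eq:L} solves Kepler's equation $\tau-\varrho\sin\tau=\theta$. The function $\kappa(\tau)=\tau-\sin\tau$ is an increasing homeomorphism of $\RR$. Its real cube root is a diffeomorphism on $(-2\pi,2\pi)$, because $\kappa(\tau)/\tau^3$ is smooth and positive there and $\kappa'(\tau)>0$ for $0<|\tau|<2\pi$. Therefore
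$$|\kappa^{-1}(a)-\kappa^{-1}(b)|\leq C\,|a^{1/3}-b^{1/3}|\qquad\text{for }|a|,|b|\leq2\,.$$
A point within distance $t$ of $x_\theta$ can be written as $-\varrho e^{i\theta'}$ with $|\varrho-1|+|\theta'-\theta|\leq C_3t$. By Kepler's equation, each of its minimizers $\tau'$ satisfies $|\kappa(\tau')-\theta|\leq C_3t$. Hence $|\tau'-\kappa^{-1}(\theta)|$ is at most $Ct^{1/3}$ if $\theta\leq2C_3t$, and at most $Ct\theta^{-2/3}$ otherwise. Inserting this into \eqref{eq:L} proves the bound on $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
In $M_0\times\RR^{n-2}$, with base point $(\mu,0)$, we have $L(x,y)=L(x)\times\{y\}$. So Lemma \ref{lem:ex} holds there for the points $(x_\theta,0)$. We keep the names $\mu$ and $x_\theta$. This is our metric on $\RR^n$.

On any other connected $n$-manifold, choose a complete metric and a chart onto $\RR^n$. Using a cutoff function, change the metric on a compact subset of the chart so that it agrees with the product metric near the closed metric ball of radius $3$ around $\mu$. The new metric is complete, and the shortest geodesics from $\mu$ of length less than $3$ are those of the product. So Lemma \ref{lem:ex} remains true. In each case we now give a measure $\nu$ to which Theorem \ref{th:char} applies.

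(i) Take $\nu=\delta_{x_0}$. Then $\int\omega(x,t)\,d\nu\leq Ct^{1/3}$. This is $O(t^{p-1})$ for $p\leq4/3$ and $o(t^{p-1})$ for $p<4/3$.

(ii) Put $\alpha=p-4/3\in(0,2/3)$. Let $\nu$ be the image of the measure $\alpha\theta^{\alpha-1}d\theta$ on $(0,1]$ under $\theta\mapsto x_\theta$. Then $\nu\{d(\cdot,\fC_\mu)\leq\eps\}\geq\eps^\alpha$, and
$$\int\omega(x,t)\,d\nu(x)\leq Ct\int_0^\infty\theta^{\alpha-1}(\theta+t)^{-2/3}\,d\theta=C't^{\alpha+1/3}=C't^{p-1}\,.$$

(iii) Put $\alpha=\beta-4/3\in[0,2/3]$. Choose a null sequence $\eps_k\in(0,1]$ with $g(\eps_k)\leq4^{-k}$, and let $\nu=\sum_{k\geq1}2^{-k}\eps_k^\alpha\,\delta_{x_{\eps_k}}$. Then $\nu\{d(\cdot,\fC_\mu)\leq\eps_k\}\geq2^kg(\eps_k)\eps_k^\alpha$, and
$$t^{1-\beta}\int\omega(x,t)\,d\nu(x)\leq C\sum_{k\geq1}2^{-k}\,\frac{\eps_k^\alpha\,t^{2/3-\alpha}}{(\eps_k+t)^{2/3}}\,.$$
Each fraction is at most $1$, so the sum is bounded. If $p<2$, each fraction tends to $0$ with $t$, and so does the sum.
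\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Sample means.}
Let $M$ be compact, let $p>4/3$, and let $\mu$ be a $p$-mean of the empirical measure of arbitrary points $x_1,\dots,x_N$. Each point has mass at least $1/N$. So \eqref{eq:uniform} gives
$$d(x_j,\fC_\mu)\geq c\,N^{-1/(\beta-4/3)}\,,\qquad j=1,\dots,N\,,$$
where $c>0$ depends only on $M$ and $p$. For the usual sample mean, every data point stays at distance at least $cN^{-3/2}$ from the cut locus.

\paragraph{Stability of tangent coordinates.}
Let $M$ be compact, let $p\geq2$, and let $\mu$ be a $p$-mean of $X$. If $X'$ is any random variable with $d(X,X')\leq t$ almost surely, then Proposition \ref{prop:mean} gives $\E\|u(X)-u(X')\|\leq Ct$, with $C$ depending only on $M$ and $p$. Moreover, by \eqref{eq:ell}, the norm of the differential of $\log_\mu$ is $\Prb^X$-integrable.

\paragraph{Special manifolds.}
Since $\diam L(x)\leq\omega(x,t)$, Proposition \ref{prop:mean} recovers the result of \citet{LH} that $\Prb\{X\in\fC_\mu^+\}=0$ for all $p>1$. Suppose that $M$ is compact and $\diam L\geq c>0$ on $\fC_\mu$, as on round spheres, the standard projective spaces and flat tori. Then the same proposition gives $\Prb\{d(X,\fC_\mu)\leq\eps\}=O(\eps^{\beta-1})$.

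For analytic metrics we can say exactly when the whole range $p>1$ is available.

\begin{Prop}
Let the metric of $M$ be real analytic and let $\mu\in M$. Then $\Prb\{X\in\fC_\mu\}=0$ holds for all $p>1$ and all $X$ with $p$-mean $\mu$ if and only if $\fC_\mu=\fC_\mu^+$.
\end{Prop}

\begin{proof}
Sufficiency was just noted. Let $x\in\fC_\mu\setminus\fC_\mu^+$. The function $h=h_{\mu,x}$ has a single zero $m$ and is analytic near it. By the {\L}ojasiewicz inequality \citep[Section 6]{BM}, a nonnegative analytic function dominates a multiple of a power of the distance to an isolated zero, near that zero. By compactness, $h(z)\geq c\,d(z,m)^k$ on all of $Z$, for some $c>0$ and $k\geq2$. Lemma \ref{lem:osc}(b) and \eqref{eq:bilip} then give $\omega(x,t)=O(t^{1/(k-1)})$. So Theorem \ref{th:char} applies to $\nu=\delta_x$ whenever $1<p\leq k/(k-1)$.
\end{proof}

\paragraph{The compact set $K$ is needed for a rate.}
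Let $(\eps_k)_{k\geq1}$ be any null sequence in $(0,1/2)$. Let $D_k\subset\RR^2$ be the closed disc with center $(k,\eps_k)$ and radius $\eps_k/2$. Inside each $D_k$, multiply the Euclidean metric by a rescaled copy of one smooth factor $\geq1$ that equals $1$ near the boundary. Choose this factor so large that the distance from the center to $\partial D_k$ exceeds the length of $\partial D_k$. Then $d(0,\cdot)$ has a local maximum in the interior of $D_k$. This maximum is a cut point of $0$ within distance $C\eps_k$ of $(k,0)$.

Give each of the points $\pm(k,0)$ probability $2^{-k-1}$. The function $\E[d(\cdot,X)^2]$ dominates its Euclidean counterpart and agrees with it at $0$. So $0$ is the unique $2$-mean. However, $\Prb\{d(X,\fC_0)\leq C\eps_k\}\geq2^{-k-1}$, and $\eps_k$ may decay arbitrarily fast.

\paragraph{Completeness is needed.}
On a noncomplete manifold, \citet[Section 7]{LH} define $\fC_q$ as the closure of the set where $d(q,\cdot)^2$ is not differentiable. They expect their theorem to fail in that setting. The following flat example confirms this.

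Remove from $\RR^2$ the closed segments $I_k=\{1\}\times[\frac34\,2^{-k},\frac54\,2^{-k}]$ for $k\geq1$, the point $(1,0)$, and the images of these sets under $x\mapsto-x$. Let $X$ be uniform on $\{\pm(2,0)\}$. The intrinsic distance dominates the Euclidean one, and $d(0,\pm(2,0))=2$. So $0$ is the unique $2$-mean.

Let $a_k,b_k$ be the endpoints of $I_k$. In the shadow of $I_k$, as seen from $0$,
$$d(0,x)=\min\{|a_k|+|x-a_k|,\ |b_k|+|x-b_k|\}\,.$$
The first expression is the smaller one at $x=2a_k$, and the second at $x=2b_k$. So they agree at a point of the open segment between these two points, and there their gradients differ. These points of nondifferentiability converge to $(2,0)$. By symmetry, $\Prb\{X\in\fC_0\}=1$.

\end{document}
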